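# Global phase diagram of the Blume-Capel model for a class of random fields containing the Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global phase diagram of the infinite range Blume-Capel model for every smooth, symmetric, unimodal random field density $P$ with $(P'''/P')'>0$ on the positive axis. This class contains the Gaussian and is closed under convolution. We prove that there is only one ordered phase and that there is no re-entrance in the temperature or the crystal field. A tricritical point at positive temperature exists if and only if $P$ exceeds $1/2$ at its inflection point, and it is then unique. For the Gaussian we obtain the whole three-parameter diagram, in which the tricritical points form one monotone arc. Log-concavity of $P$ is not enough: there are log-concave densities, arbitrarily close to a Gaussian in $C^3$, with arbitrarily many transitions between ordered phases. The trimodal distribution is shown to give re-entrance for every weight $0<p<1$.

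## I. Introduction

Ferromagnets in random fields describe diluted antiferromagnets in a uniform field [1] and many other systems with quenched disorder. Their mean-field phase diagrams depend on the shape of the field distribution. For Ising spins, a Gaussian field leaves the transition continuous [2], while a bimodal field produces a tricritical point (TCP) [3]. Aharony related the difference to whether the distribution has a maximum or a minimum at zero [3], and this rule was refined in [4].

The Blume-Capel model [5] has a TCP even without disorder. Its mean-field version was analysed rigorously by Ellis, Otto and Touchette [6], who used the convex-concave shape of the single-site magnetization. The random field Blume-Capel (RFBC) model was studied for bimodal fields in [7, 8] and for asymmetric fields in [9].

The closest work is that of Mukherjee and Sumedha [10]. For a trimodal field they found several ordered phases, and they reported re-entrance at the weight $p=1/3$. For a Gaussian field they found one ordered phase, and a TCP that reaches $T=0$ at the width $\sigma_t=\sqrt{2/(\pi e)}$. Their finite temperature Gaussian diagrams rest on numerical evaluation of Landau coefficients and free energies. Such a calculation cannot exclude narrow regions with further phases, further TCPs or re-entrance. The $T=0$ diagram has since been compared with Glauber dynamics [11]. The related Ising model with a double Gaussian field was treated numerically in [12]. We know of no spin-1 counterpart of Aharony's rule, and of no proof of the Gaussian diagram.

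In this paper we give such a rule and prove it at all temperatures. We call a smooth symmetric unimodal density *regular* if $(P'''/P')'>0$ on $(0,\infty)$. For every regular density there is one ordered phase and no re-entrance (Theorem 2). There is also at most one TCP, and the height of $P$ at its inflection point decides whether it exists (Theorem 3). For the Gaussian, the ordered region is monotone in all three parameters, and so is the line of TCPs (Theorem 4).

We also show how this picture can fail. Small perturbations of the Gaussian produce any number of ordered phases (Theorem 5), and Proposition 6 gives the exact condition for a single ordered branch among unimodal densities. For the trimodal field, re-entrance occurs at every $0<p<1$ (Theorem 1).

Two of our tools are classical: the splitting of a spin 1 into two spins 1/2 [13], and total positivity [14]. Related mode-counting problems for mixtures appear in [15]. The main new steps are the link between regularity and total positivity, a comparison of the susceptibilities of coexisting phases, and an inequality for the temperature derivative.

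Section II sets up the model. Sections III and IV treat zero and finite temperature, Sec. V the multicritical points, and Sec. VI discusses the results. Two lemmas are proved in the appendices.

## II. Model and formulation

The Hamiltonian is

$$\mathcal H=-\frac1{2N}\Big(\sum_i s_i\Big)^2+\Delta\sum_i s_i^2-\sum_i h_is_i,\qquad s_i\in\{0,\pm1\},$$

with $\Delta\in\mathbb R$ and independent, identically distributed fields $h_i$. As $N\to\infty$, the free energy per spin is the minimum of [10]

$$F(m)=\frac{m^2}2-\langle W(m+h_i)\rangle,\qquad W(x)=T\ln\big(1+2e^{-\beta\Delta}\cosh\beta x\big).\tag{1}$$

Here $\beta=1/T$, and $W(x)=(|x|-\Delta)_+$ at $T=0$. The equilibrium magnetizations are the global minimizers of $F$, and they lie in $[-1,1]$. The system is *ordered* if $m=0$ is not among them.

We consider two kinds of distribution.

**(a)** The trimodal distribution gives weight $p$ to $0$ and weight $(1-p)/2$ to each of $\pm h$.

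**(b)** An even density $P$ is *regular* if it has a finite first moment and four bounded continuous derivatives, and

$$P'(x)<0,\qquad \Big(\frac{P'''}{P'}\Big)'(x)>0\qquad\text{for all }x>0.\tag{2}$$

The Gaussian of variance $\sigma^2$ is regular, since $P'''/P'=(x^2-3\sigma^2)/\sigma^4$. So is $P\propto\operatorname{sech}^a x$ for every $a>0$, since then $P'''/P'=a^2-(a+1)(a+2)\operatorname{sech}^2x$. Rescaling preserves regularity.

### A. A criterion for order

Put $K=1-F''=P*W''$. This function is even and positive, with $\int_0^\infty K=1$. The coefficients of $m^2$, $m^4$ and $m^6$ in $F$ are

$$a_2=\tfrac12(1-K(0)),\qquad a_4=-\tfrac1{24}K''(0),\qquad a_6=-\tfrac1{720}K''''(0).$$

Let $\tau_m(x)=(m-|x|)_+/m^2$ be the triangular density, with $\tau_0$ the point mass at $0$. For $m\ge0$, Taylor's formula gives

$$F(m)-F(0)=\frac{m^2}2\,[1-Q(m)],\qquad Q(m)=(\tau_m*K)(0)=2\int_0^1(1-t)K(mt)\,dt.\tag{3}$$

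Since $Q(m)\le2/m$, the maximum $Q^*=\max_{m\ge0}Q(m)$ is attained. The system is ordered exactly when $Q^*>1$.

We call a point with $Q^*=1$ a *transition point*. It is *continuous* if $0$ is the only global minimizer of $F$ there, so that the magnetization tends to zero as the point is approached. Otherwise it is *first order*.

The measure $W''dx$ has mass 2 and depends weakly continuously on $(T,\Delta)$, down to $T=0$. For Lipschitz $P$, it follows that $K$ varies continuously in the supremum norm, and hence that $Q^*$ is continuous.

### B. Reduction to zero temperature

For $T>0$ write $C=e^{\beta\Delta}/2$. The single-site magnetization $g=W'$ satisfies

$$g(x)=\frac{\sinh\beta x}{C+\cosh\beta x},\qquad g''(x)=\beta^2\sinh\beta x\;\frac{C^2-2-C\cosh\beta x}{(C+\cosh\beta x)^3}.\tag{4}$$

If $C>1$, define $D>0$ by $\cosh\beta D=C$. Then $C+\cosh\beta x=2\cosh\frac{\beta(x-D)}2\cosh\frac{\beta(x+D)}2$, and therefore

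$$K(x)=\rho_T(x-D)+\rho_T(x+D),\qquad \rho_T=P*\ell_T,\qquad \ell_T(x)=\frac{\beta}{4\cosh^2(\beta x/2)}.\tag{5}$$

At $T=0$ and $\Delta>0$ the same formula holds with $\rho_0=P$ and $D=\Delta$. Thus the temperature adds a logistic variable to the field and replaces $\Delta$ by $D$. The logistic density $\ell_T$ is regular.

The Fourier transform of $\ell_T$ is $\prod_{n\ge1}(1+q^2T^2/n^2)^{-1}$. Its logarithmic derivative in $T$ is

$$-\frac2T\sum_{n\ge1}\frac{q^2T^2}{q^2T^2+n^2}=\int_0^\infty(2\cos qy-2)\sum_{n\ge1}\frac{n\,e^{-ny/T}}{T^2}\,dy.$$

Hence, if $U=U_0*\ell_T$ with $U_0$ bounded and independent of $T$,

$$\partial_TU(x)=\int_0^\infty\frac{U(x+y)+U(x-y)-2U(x)}{4T^2\sinh^2(y/2T)}\,dy.\tag{6}$$

### C. Properties of regular densities

An even density $\rho$ acts on odd functions $f$ through a kernel on the half line:

$$(\rho*f)(x)=\int_0^\infty k_\rho(x,y)f(y)\,dy,\qquad k_\rho(x,y)=\rho(x-y)-\rho(x+y).\tag{7}$$

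For the logistic density at $T=1$,

$$k_{\ell_1}(x,y)=\frac{\sinh x\,\sinh y}{(\cosh x+\cosh y)^2}.\tag{8}$$

The following lemma is proved in Appendix A.

**Lemma 1.** *Let $\rho$ be regular.*

*(a) For $x,y>0$ we have $k_\rho>0$ and $\partial_x\partial_y\ln k_\rho>0$.*

*(b) The convolution of $\rho$ with another regular density is regular.*

*(c) On $[0,\infty)$ the function $\rho''$ has a single zero $x_*>0$, where it passes from negative to positive. Moreover $\rho'''(x_*)>0>\rho''''(x_*)$. With $\lambda=-\rho'''(x_*)/\rho'(x_*)>0$, the function $Y=\rho''+\lambda\rho$ attains its maximum exactly at $\pm x_*$.*

In particular, if $P$ is regular then so is $\rho_T$ for every $T$.

## III. Zero temperature phase diagram

### A. Trimodal distribution

The ground state diagram is given in [10]. We need three families of points on its boundary, which we check directly.

Take $\Delta>0$ and put $w=(1-p)/2$. Give the thresholds $\Delta$, $|h-\Delta|$, $h+\Delta$ the weights $p,w,w$. List them in increasing order as $b_1,b_2,b_3$, with weights $w_1,w_2,w_3$. For $m\ge0$,

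$$F(m)-F(0)=\frac{m^2}2-\sum_jw_j(m-b_j)_+=\min_{0\le j\le3}\Big[\frac{(m-m_j)^2}2+e_j\Big],\tag{9}$$

where $m_j=\sum_{i\le j}w_i$ and $e_j=\sum_{i\le j}w_ib_i-m_j^2/2$. At the following points $e_1=0$.

| $p$ | parameters | $m_1$ | $e_2-e_1$ | $e_3-e_2$ |
|---|---|---|---|---|
| $0<p<\frac13$ | $\frac12<\Delta<\frac{3(1-p)}4,\ h=\Delta-\frac{1-p}4$ | $w$ | $p(\Delta-\frac12)$ | $w(2\Delta-1)$ |
| $p=\frac13$ | $\Delta=\frac16,\ h=\frac23$ | $\frac13$ | $0$ | $0$ |
| $\frac13<p<1$ | $\Delta=\frac p2,\ \frac{1+5p}4<h<2p$ | $p$ | $w(h-\frac{1+5p}4)$ | $w(h-\frac{3-p}4)$ |

All the differences are nonnegative, so both $0$ and $m_1$ are ground states.

### B. Regular distributions

By (5), the ground state problem for a general regular density also governs finite temperatures. We call $K$ *monotone* if $K'<0$ on $(0,\infty)$. We call it *peaked* if $K'>0$ on some interval $(0,x_1)$ and $K'<0$ on $(x_1,\infty)$. By (3), the only maximizer of $Q$ is $0$ when $K$ is monotone, and every maximizer is positive when $K$ is peaked.

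**Lemma 2.** *Let $\rho$ be regular, $D>0$ and $K(x)=\rho(x-D)+\rho(x+D)$. Let $\mu$ be a maximizer of $Q$.*

*(a) $K$ is monotone if $D\le x_*$ and peaked if $D>x_*$.*

*(b) If $\mu>0$, then $K(\mu)<K(0)$.*

*(c) The function $\Phi=\tau_\mu*K$ is decreasing on $(0,\infty)$.*

At a first order point, (b) says that the ordered phase has a smaller susceptibility than the disordered one.

*Proof.* Write $k=k_\rho$.

(a) We have $K'(x)=-k(x,D)\,\partial_y\ln k(x,D)$. By Lemma 1(a) the last factor increases strictly with $x$, and it tends to $\rho''(D)/\rho'(D)$ as $x\to0$. If $D\le x_*$, this limit is nonnegative, so $K'<0$. If $D>x_*$, the limit is negative. Since $K'(x)<0$ for $x\ge D$, there is then exactly one change of sign.

(b) Put $c=\mu/2$. The condition $Q'(\mu)=0$ reads $\int_0^\mu(2x-\mu)K(x)\,dx=0$. Equivalently,

$$\int_0^c s\,Z(s)\,ds=0,\qquad Z(s)=K(c+s)-K(c-s)=k(D-c,s)-k(D+c,s).\tag{10}$$

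The kernel is odd in its first argument. If $D\le c$, we would have $Z(s)<0$ for all $s>0$, contradicting (10). So $D>c$.

By Lemma 1(a), the ratio $k(D+c,s)/k(D-c,s)$ increases strictly with $s$. Hence $Z$ changes sign at most once, from positive to negative. By (10) it does so inside $(0,c)$. Therefore $K(\mu)-K(0)=Z(c)<0$.

(c) If $\mu=0$, then $\Phi=K$ is monotone. Suppose $\mu>0$. By (b),

$$\Phi''(0)=2[K(\mu)-K(0)]/\mu^2<0.\tag{11}$$

Write $\Phi=\rho*v$ with $v(y)=\tau_\mu(y-D)+\tau_\mu(y+D)$. Then $v'\ge0$ on $(0,D)$ and $v'\le0$ on $(D,\infty)$. By (7),

$$\frac{\Phi'(x)}{k(x,D)}=\int_0^\infty\frac{k(x,y)}{k(x,D)}\,v'(y)\,dy.$$

The ratio of kernels decreases with $x$ for $y<D$ and increases with $x$ for $y>D$. So the right side is nonincreasing in $x$. Its limit as $x\to0$ is $\Phi''(0)/(2|\rho'(D)|)<0$. Hence $\Phi'<0$ on $(0,\infty)$. ∎

## IV. Finite temperature phase diagram

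### A. Trimodal distribution

**Theorem 1.** *For every $0<p<1$ there is a nonempty open set of $(\Delta,h)$ on which the trimodal model is disordered at low and at high temperatures, and ordered at an intermediate temperature.*

*Proof.* We first show that each point in the table of Sec. III A is ordered at some $T_1>0$.

A site in the local field $x$ has the excitation gap $\gamma=\big||x|-\Delta\big|$, and

$$T\ln(1+e^{-\beta\gamma})\le W(x)-(|x|-\Delta)_+\le2Te^{-\beta\gamma}.$$

Since $e_1=0$, we get $F(m_1)<F(0)$ for small $T>0$ whenever the smallest gap at $m_1$ is less than the smallest gap at $0$.

- For $p<1/3$, the smallest gap at $0$ is $(1-p)/4$. At $m_1$ the sites with $h_i=0$ have the gap $\Delta-(1-p)/2<(1-p)/4$.
- For $p>1/3$, the smallest gap at $0$ is $p/2$. At $m_1$ the sites with $h_i=-h$ have the gap $h-3p/2<p/2$.

For $p=1/3$ take $T_1=1/6$, so that $C=e/2$. Then

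$$K(0)=\frac2{1+C}+\frac{4(1+C\cosh4)}{(C+\cosh4)^2}>0.84+0.18>1,$$

so $m=0$ is unstable.

Now replace $\Delta$ by $\Delta+\epsilon$ and, if $p\ge1/3$, also $h$ by $h+2\epsilon$. For small $\epsilon>0$ the order at $T_1$ persists. All three thresholds increase, so $e_1,e_2,e_3>0$ and $m=0$ is the only ground state. Both properties are open in $(\Delta,h)$.

As $T\to0$, $F$ converges uniformly, and $F''\to1$ uniformly near $m=0$. So the system stays disordered for small $T>0$. Finally $W''<\beta$, so $F$ is strictly convex for $T\ge1$. ∎

### B. Regular distributions

Let $x_*(T)$ be the positive inflection point of $\rho_T$, and put

$$\Delta_*(T)=T\ln\big[2\cosh\beta x_*(T)\big],\qquad\Delta_*(0)=x_*(0).$$

Then

$$K\text{ is monotone for }\Delta\le\Delta_*(T)\text{ and peaked for }\Delta>\Delta_*(T),\tag{12}$$

and $K''(0)$ has the sign of $\Delta-\Delta_*(T)$. Where (5) applies, this is Lemma 2(a) together with $K''(0)=2\rho_T''(D)$. For $C\le1$, Eq. (4) gives $g''<0$ on $(0,\infty)$. Then $K'<0$ by (7), and $K''(0)=2\int_0^\infty|P'|g''<0$. For $T=0$ and $\Delta\le0$ we have $K=2P$.

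Heating at fixed $\Delta$ has two competing effects. It broadens $\rho_T$, but it also lowers $D$, which favours order. The next lemma, proved in Appendix B, shows that the broadening wins.

**Lemma 3.** *Let $R_0$ be an even $C^1$ density with $R_0'<0$ on $(0,\infty)$, and let $\Phi=R_0*W''$ with $T>0$. If $C\le2$, or if $\Phi$ is nonincreasing on $(0,\infty)$, then $\partial_T\Phi(0)<0$ at fixed $\Delta$ and $R_0$.*

**Theorem 2.** *Let $P$ be regular.*

*(a) For all $T\ge0$ and all $\Delta$, $F$ has at most one local minimum with $m>0$, and $F''>0$ there. Hence at most three phases $0,\pm m$ coexist, and there is no transition inside the ordered region.*

*(b) $Q^*$ decreases strictly with $T$. It also decreases strictly with $\Delta$, except on the half line $T=0$, $\Delta\le0$, where it is constant. Hence order, once lost, never returns as $T$ or $\Delta$ increases.*

*Proof.* (a) Let $m>0$ be a local minimum. Then $\int_0^m(1-K)=F'(m)=0$. By (12), $K$ is not constant on any interval, so $K>1$ somewhere in $(0,m)$.

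If $F''(m)=0$, minimality forces $F'''(m)=0$. Then $m$ is the peak of $K$ and $K\le1$ everywhere, a contradiction. So $K(m)<1$.

If $m'>m$ were a second local minimum, then $\int_m^{m'}(1-K)=0$, and $K$ would also exceed 1 somewhere in $(m,m')$. This contradicts (12). By the implicit function theorem, the magnetization therefore varies smoothly throughout the ordered region at $T>0$, and continuously down to $T=0$.

(b) Fix $m\ge0$ and put $R_0=\tau_m*P$. By (7), $R_0'<0$ on $(0,\infty)$. Integration by parts gives

$$Q(m)=(R_0*W'')(0)=2\int_0^\infty|R_0'(x)|\,g(x)\,dx.\tag{13}$$

For $T>0$, Eq. (4) gives $\partial_\Delta g(x)<0$ for $x>0$, so $\partial_\Delta Q(m)<0$. At $T=0$ we have $Q(m)=2R_0(\max(\Delta,0))$. This proves the statement about $\Delta$.

Now let $T>0$ and let $\mu$ maximize $Q$ at that temperature. By Lemma 2(c), Lemma 3 applies to $R_0=\tau_\mu*P$. So

$$\partial_TQ(\mu)<0\tag{14}$$

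at fixed $\mu$. Hence $Q^*(T')>Q^*(T)$ for all $T'<T$ close enough to $T$. On any interval $[T_1,T_2]$, the continuous function $Q^*$ can therefore attain its maximum only at $T_1$. ∎

## V. Multicritical points

### A. The tricritical point for regular distributions

Define

$$I(T)=2\rho_T(x_*(T)).$$

Thus $I(0)=2P(h_*)$, where $h_*$ is the positive inflection point of $P$.

**Theorem 3.** *Let $P$ be regular.*

*(a) If $P(h_*)>1/2$, the equation $I(T)=1$ has a unique solution $T_t>0$. Transition points with $T<T_t$ are first order, and those with $T\ge T_t$ are continuous. The only point with $a_2=a_4=0$ is $(T_t,\Delta_*(T_t))$, and $a_6>0$ there.*

*(b) If $P(h_*)\le1/2$, all transition points are continuous. There is no TCP, except at $(T,\Delta)=(0,h_*)$ when $P(h_*)=1/2$.*

Together with Theorem 2, this excludes critical end points, bicritical end points and critical points of higher order.

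*Proof.* At $\Delta=\Delta_*(T)$ the function $K$ is monotone, so $Q^*=K(0)=I(T)$. By Theorem 2(b), a transition point at temperature $T$ has $\Delta>\Delta_*(T)$ exactly when $I(T)>1$. By (3) and (12), this is exactly when it is first order.

Next, $a_4=0$ holds only at $\Delta=\Delta_*(T)$, where $a_2=(1-I(T))/2$. At such a point $a_6=-\rho_T''''(x_*)/360>0$ by Lemma 1(c).

It remains to show that $I$ decreases strictly and continuously to zero. Continuity on $[0,\infty)$ holds because $x_*$ is a simple zero of $\rho_T''$. Also $I(T)\le2\max\ell_T=1/(2T)$.

For $T>0$ we have $dx_*/dT=-\partial_T\rho_T''/\rho_T'''$. With $\lambda$ and $Y$ as in Lemma 1(c), and $\lambda$ held fixed,

$$\frac{dI}{dT}=2\Big(\partial_T\rho_T+\frac1\lambda\,\partial_T\rho_T''\Big)(x_*)=\frac2\lambda\,(\partial_TY)(x_*).\tag{15}$$

The function $Y=(P''+\lambda P)*\ell_T$ has its global maximum exactly at $\pm x_*$. By (6), the right side of (15) is negative. ∎

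### B. Gaussian distribution

Here $h_*=\sigma$ and $2P(h_*)=\sigma_t/\sigma$, with $\sigma_t=\sqrt{2/(\pi e)}$.

**Theorem 4.** *Let the field be Gaussian with variance $\sigma^2>0$.*

*(a) $Q^*$ decreases strictly with $\sigma$. An ordered point therefore stays ordered when any of $T,\Delta,\sigma$ is lowered. There is no order for $\Delta\ge1/2$.*

*(b) The TCPs form one arc $(T_t(\sigma),\Delta_t(\sigma))$, $0<\sigma\le\sigma_t$. Along it, $T_t$ decreases strictly from $1/3$ to $0$, and $\Delta_t$ increases strictly from $\frac13\ln4$ to $\sigma_t$.*

*(c) A transition point is first order if and only if $\sigma<\sigma_t$ and $\Delta>\Delta_t(\sigma)$.*

In particular, the $T$–$\sigma$ diagram at fixed $\Delta$ has exactly one TCP for $\frac13\ln4<\Delta\le\sigma_t$, and none otherwise.

*Proof.* We use the heat equation $\partial_\sigma P=\sigma P''$.

(a) At a maximizer $\mu$ we have $\partial_\sigma Q(\mu)=\sigma\Phi''(0)$, where $\Phi=\tau_\mu*K$. This is negative for $\Delta>\Delta_*$ by (11). It is negative for $\Delta<\Delta_*$ because then $\Phi=K$.

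By Lemma 1(c), $\partial_\sigma x_*=-\sigma\rho_T''''(x_*)/\rho_T'''(x_*)>0$. So at fixed $(T,\Delta)$ the equality $\Delta=\Delta_*$ holds for at most one $\sigma$. The argument following (14) applies on each side of that value, and $Q^*$ is continuous. Hence it decreases strictly.

At $T=0$ and $\Delta>0$ we have $Q(m)=2(\tau_m*P)(\Delta)$, and $\tau_m(y)\le1/(4|y|)$ for every $m$. So for $0<\epsilon<\Delta$,

$$Q^*\le\frac1{2(\Delta-\epsilon)}+2P(\epsilon).$$

Let $\sigma\to0$ and then $\epsilon\to0$. Monotonicity in $\sigma$ and $T$ gives $Q^*<1/(2\Delta)$ for all $T\ge0$ and $\sigma>0$.

(b) The computation in (15) gives $\partial_\sigma I=(2\sigma/\lambda)\,\rho_T''''(x_*)<0$. Since also $\partial_TI<0$, the implicit function theorem gives $dT_t/d\sigma<0$ for $\sigma<\sigma_t$.

Along the arc, $K(0)=1$ and $\partial_\sigma K(0)=\sigma K''(0)=0$. Therefore

$$\partial_TK(0)\,\frac{dT_t}{d\sigma}+\partial_\Delta K(0)\,\frac{d\Delta_t}{d\sigma}=0.$$

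Both partial derivatives are negative, by (13) and (14) with $\mu=0$. Hence $d\Delta_t/d\sigma>0$.

As $\sigma\to0$, $\rho_T$ tends to $\ell_T$, for which $\cosh\beta x_*=2$, $I=1/(3T)$ and $\Delta_*=T\ln4$. This gives one end of the arc. The other end follows from $I(0)=\sigma_t/\sigma$ and $\Delta_*(0)=\sigma$.

(c) For $\sigma<\sigma_t$, Theorem 2(b) shows that a transition point has $T<T_t$ exactly when it has $\Delta>\Delta_t$. Now apply Theorem 3. ∎

### C. Other unimodal distributions

Condition (2) involves four derivatives of $P$. The next result shows that no condition which admits the Gaussians and is stable under localized $C^3$ perturbations can replace it.

**Theorem 5.** *Let $\varphi$ be the Gaussian density of width $\sigma_t$. For every $n\ge1$ and $\epsilon>0$ there exist $T_0>0$ and a smooth, even, strictly log-concave density $P$ with $\|P-\varphi\|_{C^3}<\epsilon$, having the following property. For each $T\in[0,T_0]$ there are at least $n$ values of $\Delta$ at which two ordered phases with different $|m|$ coexist.*

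*Proof.* Write $a=\sigma_t$ and $c=1/(360a^4)$. Then

$$2\varphi(a)=1,\qquad2\varphi'(a)=-1/a,\qquad\varphi''(a)=0,\qquad\varphi''''(a)=-360c.$$

Choose a smooth even $\chi\ge0$, supported within distance $1/4$ of $\pm1,\dots,\pm n$, with $\chi''(j)<-30j^4$ for $j=1,\dots,n$. For small $\eta>0$ put

$$P(x)=\varphi(x)-\frac{c\eta^4}2\,\chi''\Big(\frac{|x|-a}\eta\Big),\qquad\Delta=a-6ac\,\eta^4\nu,$$

where $\nu\in[\nu_0,\nu_n]$ and $\nu_j=(j+\frac12)^4$.

The perturbation has integral zero, is supported near $\pm a$, and has $C^3$ norm $O(\eta)$. For small $\eta$, $P$ is therefore a strictly log-concave density within $\epsilon$ of $\varphi$. Choose $T_0$ so that $K$ differs from its $T=0$ value by at most $\eta^5$ for all $T\le T_0$ and all these $\nu$.

At the Gaussian TCP $(T,\Delta)=(0,a)$, Theorem 3 gives $F(m)-F(0)\ge c'm^6$ on $[0,1]$ for some $c'>0$. Our $K$ differs from the $K$ of that point by $O(\eta^4)$, uniformly. So by (3), all global minimizers are $O(\eta)$.

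Expanding $P(\Delta+m)+P(\Delta-m)$ gives, for bounded $x$,

$$F''(\eta x)=c\eta^4\,[\,30x^4-6\nu+\chi''(x)+O(\eta)\,].$$

Hence

$$\frac{F(\eta x)-F(0)}{c\eta^6}\longrightarrow x^6-3\nu x^2+\chi(x)$$

in $C^2$ on bounded sets, uniformly in $\nu$ and $T\le T_0$. For small $\eta$ this has two consequences.

- For all $\nu$, we have $F''<0$ at $0,\eta,\dots,n\eta$, so none of these points is a minimizer.
- At $\nu=\nu_j$, all positive global minimizers lie in $(j\eta,(j+1)\eta)$, because the limit function has its only positive global minimizer at $j+\frac12$.

Fix $j\in\{1,\dots,n\}$. Consider the $\nu\in[\nu_{j-1},\nu_j]$ for which there is a global minimizer in $[0,j\eta]$, and those for which there is one in $[j\eta,1]$. These two sets are closed and nonempty, and they cover the interval. So they meet, necessarily at an interior point. At that point, positive global minimizers exist on both sides of $j\eta$. ∎

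If one asks only for a single ordered branch, the exact condition can be read off at $T=0$. We say that $F$ has a *single ordered branch* if $\{m>0:F'(m)<0\}$ is an interval, possibly empty.

**Proposition 6.** *Let $P$ be an even bounded density with finite first moment, nonincreasing on $(0,\infty)$. Then $F$ has a single ordered branch for all $T$, all $\Delta$ and all rescalings of $P$ if and only if, for every $D>0$, the function*

$$G_D(m)=\frac1m\int_{D-m}^{D+m}P(x)\,dx$$

*is unimodal on $m>0$, in the sense that every set $\{G_D>t\}$ is an interval.*

*Proof.* For the density $P(x/\sigma)/\sigma$ at $T=0$ and $\Delta>0$, we have $F'(m)=m[1-G_{\Delta/\sigma}(m/\sigma)/\sigma]$. So the condition is equivalent to the stated property at $T=0$, $\Delta>0$.

If $T=0$ and $\Delta\le0$, or if $C\le1$, then $K$ is nonincreasing on $(0,\infty)$, as in Sec. IV B. Then $F'$ is convex there, and there is a single ordered branch.

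If $C>1$, Eq. (5) gives $F'=\ell_T*f$, where $f$ is the function $F'$ at $T=0$ and crystal field $D$. By hypothesis $f$ has at most two sign changes on $(0,\infty)$. The kernel (8) is strictly totally positive, because $(u+v)^{-2}=\int_0^\infty te^{-tu}e^{-tv}dt$. Such a kernel does not increase the number of sign changes, even if the zeros of the image are given arbitrary signs [14, Ch. 5]. Since $F'>0$ for $m>1$, a disconnected set $\{F'<0\}$ would require at least three changes. ∎

## VI. Discussion

The Gaussian diagram found numerically in [10] is exact, and its form in the $T$–$\Delta$ plane is shared by all regular distributions. Within this class, one number decides whether the first order transition survives the disorder: the height of the density at its inflection point.

This also explains why a rule based on the behaviour of $P$ at zero does not carry over from Ising spins. By (5), the Landau coefficients of the spin-1 model sample the distribution at $\pm D$, and the crystal field moves this point along the whole axis. Theorem 5 shows that even the global shape restriction of log-concavity leaves the number of ordered phases unbounded.

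We do not claim that regularity is necessary for a unique TCP or for the absence of re-entrance. We have not classified all finite temperature diagrams of the trimodal model, and our results do not address finite-dimensional lattices.

## Appendix A: Proof of Lemma 1

Since $\rho$ decreases strictly on $[0,\infty)$, we can write $\rho''=\psi(\rho)$ with $\psi$ continuous on $(0,\rho(0)]$. Then $\psi'(\rho)=\rho'''/\rho'$. By (2), $\psi$ is strictly concave.

(a) Put $a=x+y$ and $b=|x-y|<a$. Then $k=\rho(b)-\rho(a)>0$, and

$$k_{xy}=-\rho''(a)-\rho''(b),\qquad k_xk_y=\rho'(a)^2-\rho'(b)^2=-2\int_{\rho(a)}^{\rho(b)}\psi(t)\,dt.$$

Hence

$$kk_{xy}-k_xk_y=2\int_{\rho(a)}^{\rho(b)}\psi(t)\,dt-[\rho(b)-\rho(a)]\,[\psi(\rho(a))+\psi(\rho(b))].$$

This is positive, because the trapezoid rule underestimates the integral of a strictly concave function.

(b) Let $\tilde\rho=\rho*\rho_1$ with $\rho_1$ regular. Evenness, smoothness and the first moment are inherited, and $\tilde\rho'<0$ on $(0,\infty)$ by (7).

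By (7) again, $\tilde\rho'''(x)/\tilde\rho'(x)$ is the mean of $\theta(y)=\rho_1'''(y)/\rho_1'(y)$ under the probability weight proportional to $k_\rho(x,y)|\rho_1'(y)|$ on $y>0$. Its derivative in $x$ is the covariance of $\theta(y)$ and $\partial_x\ln k_\rho(x,y)$ under that weight. Both functions increase strictly with $y$, so the covariance is positive.

(c) Since $\rho\to0$ at infinity and $\rho'''$ is bounded, $\rho'$ and $\rho''$ also tend to zero. Thus $\psi(0+)=0$ and $\int_0^\infty\rho''=0$, so $\psi$ takes both signs. By strict concavity, $\psi$ has a single zero $t_*=\rho(x_*)$, is positive below it and negative above it, and has $\psi'(t_*)<0$.

This gives $\lambda=-\psi'(t_*)>0$ and $\rho'''(x_*)>0$. At $x_*$, condition (2) reads $\rho''''/\rho'>0$, so $\rho''''(x_*)<0$. Finally, $\psi(t)+\lambda t$ is strictly concave and stationary at $t_*$, which proves the statement about $Y$. ∎

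## Appendix B: Proof of Lemma 3

Put $u=\beta\Delta=\ln2C$.

**The case $C\le2$.** With $X=\beta x>0$, Eq. (4) gives

$$-T\,\partial_Tg=\frac{X(1+C\cosh X)-uC\sinh X}{(C+\cosh X)^2}.$$

For $C\le1/2$ this is positive because $u\le0$. For $1/2<C\le2$, use $X(2+\cosh X)\ge3\sinh X$ and $X\cosh X\ge\sinh X$, both of which follow by comparing power series. They give

$$X(1+C\cosh X)\ge(1+C)\sinh X>C\ln4\,\sinh X\ge uC\sinh X.$$

So $\partial_Tg<0$ on $(0,\infty)$. The claim follows from $\Phi(0)=2\int_0^\infty|R_0'|g$.

**The case $C>2$.** Rescale $x$, $T$ and $\Delta$ so that the temperature under consideration is $T=1$. Write $d$ for the value of $D$ there, and put $\varepsilon=e^{-d}$. Then $d>\ln(2+\sqrt3)$ and $\varepsilon<2-\sqrt3$.

Let $R=R_0*\ell_T$ and $\omega=-R'$. Then $\Phi(y)=R(d+y)+R(d-y)$, and the hypothesis says

$$V(y):=\omega(d+y)-\omega(d-y)\ge0\qquad(y>0).$$

In particular $\omega'(d)\ge0$.

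Differentiating $2\cosh(D/T)=e^{\Delta/T}$ gives $dD/dT=-\delta$, where $\delta=u\coth d-d$. Apply (6) to $\Phi(0)=2R(D)$ and integrate by parts:

$$\tfrac12\,\partial_T\Phi(0)=\delta\,\omega(d)-\int_0^\infty V(y)B(y)\,dy,\qquad B(y)=\frac1{e^y-1}.\tag{B1}$$

We show that the integral exceeds $\delta\,\omega(d)$.

*Step 1: a lower bound on $\omega$ beyond $d$.* By (7), $\omega(z)=\int_0^\infty k(z,x)|R_0'(x)|\,dx$, where $k$ is the kernel (8). So $\omega>0$ on $(0,\infty)$.

With $t=(\cosh z+\cosh x)^{-1}$, direct differentiation and minimization over $t$ give

$$\frac{\partial_z^2k}k=1-6t\cosh z+6t^2\sinh^2z\ge1-\tfrac32\coth^2z.$$

Since $\coth^2d<4/3$, it follows that $\omega''(d)\ge-\omega(d)$.

Next put $\zeta=e^{-z}<1$ and $\alpha=e^x>1$. Then

$$e^zk=\frac\alpha{(1+\alpha\zeta)^2}-\frac\alpha{(\alpha+\zeta)^2},\qquad\partial_\zeta^3(e^zk)=-24\Big[\frac{\alpha^4}{(1+\alpha\zeta)^5}-\frac\alpha{(\alpha+\zeta)^5}\Big]<0,$$

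because $\alpha+\zeta>1+\alpha\zeta$.

Regard $U=e^y\omega(d+y)$ as a function of $s=1-e^{-y}$. Since $\zeta=\varepsilon(1-s)$ at $z=d+y$, we have $U'''(s)\ge0$. At $s=0$,

$$U=\omega(d),\qquad U'=(\omega+\omega')(d)\ge\omega(d),\qquad U''=(2\omega+3\omega'+\omega'')(d)\ge\omega(d).$$

Taylor's theorem gives $U\ge\omega(d)(1+s+s^2/2)$. In terms of $r=e^{-y}$, this is

$$\omega(d+y)\ge\omega(d)\,rL(r),\qquad L(r)=\tfrac52-2r+\tfrac12r^2.\tag{B2}$$

Note that $L\ge1$ on $[0,1]$, and $L\ge2$ on $[0,\varepsilon]$.

*Step 2: removing the values of $\omega$ below $d$.* For $y<d$, use $V\ge0$ and $B(y)\ge B(2d-y)$. For $y>d$, oddness of $\omega$ gives $V(y)=\omega(d+y)+\omega(y-d)$. The terms containing $\omega(z)$ with $0<z<d$ then appear with the weights $-B(d+z)$ and $+B(d+z)$, and they cancel. This leaves

$$\int_0^\infty VB\,dy\ge\int_0^\infty\omega(d+y)B(2d+y)\,dy+\int_0^d\omega(d+y)B(2d-y)\,dy+\int_d^\infty\omega(d+y)B(y)\,dy.$$

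Insert (B2) and $B(y)\ge e^{-y}+e^{-2y}$, keeping only the first exponential in the first integral. After division by $\omega(d)$, the three integrals are at least

$$\varepsilon^2\int_0^1rL\,dr=\tfrac{17}{24}\varepsilon^2,$$

$$\int_\varepsilon^1\Big(\frac{\varepsilon^2L}r+\frac{\varepsilon^4}{r^2}\Big)dr=\varepsilon^2\Big(\tfrac52d-\tfrac74+3\varepsilon-\tfrac54\varepsilon^2\Big),$$

$$\int_0^\varepsilon(rL+2r^2)\,dr=\varepsilon^2\Big(\tfrac54+\tfrac18\varepsilon^2\Big).$$

Adding them,

$$\frac1{\omega(d)}\int_0^\infty VB\,dy\ge\varepsilon^2\Big(\tfrac52d+\tfrac5{24}+3\varepsilon-\tfrac98\varepsilon^2\Big).\tag{B3}$$

*Step 3: comparison with $\delta$.* Since $u=d+\ln(1+\varepsilon^2)\le d+\varepsilon^2$,

$$\delta\le\varepsilon^2\,\frac{2d+1+\varepsilon^2}{1-\varepsilon^2}=\varepsilon^2\Big(2d+1+\frac{2d+2}{e^{2d}-1}\Big).$$

By (B1) and (B3), it is enough to show that

$$\frac d2+3e^{-d}>\frac{19}{24}+\frac98e^{-2d}+\frac{2d+2}{e^{2d}-1}.$$

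The minimum of the left side is $(1+\ln6)/2>1.39$. The right side decreases with $d$, and at $d=\ln(2+\sqrt3)$ it is less than $0.80+0.09+0.36=1.25$. ∎
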